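\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\mfs}[1]{\mathfrak{S}_{#1}}
\newcommand{\hnq}{H_n(q)}
\newcommand{\zqq}{\mathbb{Z}[q^{1/2},q^{-1/2}]}
\newcommand{\wtc}[1]{\widetilde{C}_{#1}(q)}
\newcommand{\inv}{\textup{\textsc{inv}}}
\newcommand{\cross}{\textup{\textsc{cr}}}
\newcommand{\incross}{\textup{\textsc{invnc}}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title[Induced sign characters and closed walks]
{Induced sign characters of the Hecke algebra and closed walks on words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clearwater and Skandera expressed the values of induced sign characters of the
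type $A$ Hecke algebra, at products of Kazhdan--Lusztig basis elements indexed
by reversals, as sums over column-strict tableaux of paths. We give a short,
self-contained proof of their theorem. In the standard basis of the induced
module, each factor acts by a matrix whose nonzero entries are powers of $q$.
The tableaux are exactly the nonzero terms in the trace of the product of these
matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A real matrix is \emph{totally nonnegative} if none of its minors is negative.
Many inequalities for such matrices $A=(a_{i,j})$ assert the nonnegativity of an
\emph{immanant} $\sum_{w\in\sn}\theta(w)a_{1,w(1)}\cdots a_{n,w(n)}$, where
$\theta$ is a function on the symmetric group $\sn$.
Stembridge~\cite{Stem} found a way to prove these inequalities inside the group
algebra. For an interval $J\subseteq[n]:=\{1,\dotsc,n\}$, let $\mfs J$ be the
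group of permutations fixing every point outside $J$. Its longest element $s_J$
is called a \emph{reversal}, and the corresponding modified Kazhdan--Lusztig
basis element~\cite{KL} of the Hecke algebra $\hnq$ is
\begin{equation}\label{eq:C}
  \wtc{s_J}=\sum_{w\in\mfs J}T_w.
\end{equation}
Stembridge's criterion asks that $\theta$ be nonnegative on the specializations
at $q=1$ of all products
\begin{equation}\label{eq:prod}
  \wtc{s_{J_1}}\cdots\wtc{s_{J_m}}.
\end{equation}
He verified this for the irreducible characters of $\sn$, and work of
Haiman~\cite{Haiman} shows that the irreducible characters of $\hnq$ send the
products (\ref{eq:prod}) into $\mathbb N[q]$.

It is natural to ask what the coefficients of such evaluations count. For the
induced sign characters $\epsilon_q^\lambda$, which form a basis of the space of
traces on $\hnq$, the answer came in stages. Clearman, Hyatt, Shelton, and
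Skandera~\cite{CHSS} used tableaux of paths to evaluate $\epsilon_q^\lambda$ at
Kazhdan--Lusztig basis elements indexed by $3412$- and $4231$-avoiding
permutations. Kaliszewski, Lambright, and Skandera~\cite[Thm.\,5.4]{KLS} treated
the products (\ref{eq:prod}) in which every interval has two elements.
Clearwater and Skandera~\cite[Thm.\,6.5]{CS} then allowed arbitrary intervals.
Their proof starts from a generating function for $\epsilon_q^\lambda$ in the
quantum matrix bialgebra~\cite{KS}, and applies an evaluation map built from a
path matrix with noncommuting entries. The result is an alternating sum. They
cancel its unwanted terms with an involution, whose effect on four statistics
must be followed through nine classes of paths.

We prove the theorem of Clearwater and Skandera, for all intervals and all
$\lambda$, with no alternating sum over tableaux. The module affording
$\epsilon_q^\lambda$ has a basis indexed by words, and every nonzero entry of
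the matrix of $\wtc{s_J}$ in this basis is a power of $q$. The trace of
(\ref{eq:prod}) is therefore a sum over closed walks on words. Reading each
letter as a column index turns a closed walk into a column-strict tableau. The
only facts we quote are the natural basis of $\hnq$ and the factorization of a
permutation with respect to a Young subgroup.

The tools are classical. The action on words goes back to Dipper and
James~\cite{DJ}, Deodhar~\cite{Deo}, and Jimbo~\cite{Jimbo}, and Ram~\cite{Ram}
computed Hecke algebra characters by taking traces in a basis of words.
Proposition~\ref{p:action} below is a form of the familiar action of the
$q$-antisymmetrizer on tensor space, which underlies the state sums of Murakami,
Ohtsuki, and Yamada~\cite{MOY}. The closest work we know is that of Oh and
Yoon~\cite[\S 3]{OY}. They express the symmetric function of an annular web as a
sum over colorings, and our closed walks amount to their colorings of the web
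obtained by closing up a star network. They too take a trace in a basis of
words. They do so for braids, one crossing at a time, and reach webs through
skein theory, in which a web is expanded into braids after the $q$-integers are
inverted. Here we apply a whole factor (\ref{eq:C}) at once. This removes the
passage through braids and webs, requires no division, and leads directly to the
tableaux and statistics of~\cite{CS}.

In Section~\ref{s:alg} we compute the matrix of $\wtc{s_J}$. In
Section~\ref{s:tab} we define star networks and their tableaux, and match the
tableaux with closed walks. In Section~\ref{s:eval} we take the trace.

\section{Algebraic background}\label{s:alg}

Let $s_i\in\sn$ be the transposition of $i$ and $i+1$, and let $\ell$ be the
length function. The \emph{Hecke algebra} $\hnq$ is free over $\zqq$ with basis
$\{T_w \mid w\in\sn\}$, and its multiplication is determined by
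\begin{equation*}
  T_uT_w=T_{uw}\quad\text{if }\ell(uw)=\ell(u)+\ell(w),
  \qquad T_{s_i}^2=(q-1)T_{s_i}+qT_e.
\end{equation*}
We may take (\ref{eq:C}) as the definition of $\wtc{s_J}$. If $i,i+1\in J$, then
pairing each $w\in\mfs J$ with $ws_i$ shows that for some $D\in\hnq$ we have
\begin{equation}\label{eq:absorb}
  \wtc{s_J}=D\,(T_e+T_{s_i}),\qquad\text{and hence}\qquad
  \wtc{s_J}\,T_{s_i}=q\,\wtc{s_J}.
\end{equation}

Fix a partition $\lambda=(\lambda_1,\dotsc,\lambda_r)$ of $n$, and let
$\Omega_\lambda$ be the set of words $c=c_1\cdots c_n$ in which each letter
$k\in[r]$ occurs $\lambda_k$ times. A permutation $w$ acts on a word by moving
the letter in position $j$ to position $w(j)$. The stabilizer of the weakly
increasing word $c^\circ\in\Omega_\lambda$ is the Young subgroup $\mfs\lambda$.
Let $H_\lambda(q)$ be the span of $\{T_y \mid y\in\mfs\lambda\}$, and let $\sgn$
be its rank-one module on which each $T_{s_j}$ with $s_j\in\mfs\lambda$ acts as
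$-1$. The \emph{induced sign character} $\epsilon_q^\lambda$ sends $h\in\hnq$ to
the trace of $h$ on
\begin{equation*}
  N_\lambda=\hnq\otimes_{H_\lambda(q)}\sgn.
\end{equation*}

For $c\in\Omega_\lambda$, let $u_c$ be the permutation which carries $c^\circ$
to $c$ without changing the order of equal letters. These are the shortest
representatives of the cosets $u\mfs\lambda$. Every permutation is uniquely a
product $u_cy$ with $y\in\mfs\lambda$, and
$\ell(u_cy)=\ell(u_c)+\ell(y)$~\cite[\S 2.4]{BB}. Thus the $T_{u_c}$ are a basis
of $\hnq$ as a right $H_\lambda(q)$-module, and the vectors
$v_c=T_{u_c}\otimes1$ are a basis of $N_\lambda$. We need two cases of the
standard rule for the action of a generator.

\begin{lem}\label{l:gen}
For $c\in\Omega_\lambda$ and $1\le i<n$ we have
\begin{equation*}
  T_{s_i}v_c=
  \begin{cases}
    v_{s_ic} &\text{if $c_i<c_{i+1}$},\\
    -v_c &\text{if $c_i=c_{i+1}$}.
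  \end{cases}
\end{equation*}
\end{lem}
\begin{proof}
Put $u=u_c$ and $j=u^{-1}(i)$. In both cases $j<u^{-1}(i+1)$, so
$\ell(s_iu)=\ell(u)+1$ and $T_{s_i}v_c=T_{s_iu}\otimes1$. If $c_i<c_{i+1}$, then
$s_iu$ still keeps equal letters in order, so it is $u_{s_ic}$. If
$c_i=c_{i+1}$, then $u^{-1}(i+1)=j+1$ and $s_j\in\mfs\lambda$. In this case
$s_iu=us_j$, and $T_{s_iu}\otimes1=T_uT_{s_j}\otimes1=-v_c$.
\end{proof}

Given an interval $J$ and words $c,d\in\Omega_\lambda$, write $c\sim_Jd$ if
$c\in\mfs Jd$ and the letters of $d$ in the positions $J$ are distinct. Define
\begin{equation*}
  \inv_J(d)=\#\{(i,j)\in J\times J \mid i<j,\ d_i>d_j\}.
\end{equation*}

\begin{prop}\label{p:action}
For every interval $J\subseteq[n]$ and every $d\in\Omega_\lambda$ we have
\begin{equation}\label{eq:action}
  \wtc{s_J}\,v_d=q^{\inv_J(d)}\sum_{c\,\sim_J\,d}v_c.
\end{equation}
\end{prop}
\begin{proof}
Suppose that $d_i>d_{i+1}$ for some $i,i+1\in J$. Then $v_d=T_{s_i}v_{s_id}$ by
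Lemma~\ref{l:gen}, so by (\ref{eq:absorb}) replacing $d$ with $s_id$ divides the
left side of (\ref{eq:action}) by $q$. It does the same to the right side. We
may therefore assume that $d$ is weakly increasing on $J$.

If $d_i=d_{i+1}$ for some $i,i+1\in J$, then $(T_e+T_{s_i})v_d=0$. The left side
then vanishes by (\ref{eq:absorb}), and the sum on the right is empty.

Otherwise $d$ is strictly increasing on $J$, so $\inv_J(wd)=\ell(w)$ for all
$w\in\mfs J$. When a reduced expression for $w$ is applied to $d$, each
generator in turn therefore swaps an increasing pair of letters.
Lemma~\ref{l:gen} gives $T_wv_d=v_{wd}$, and we sum over $w\in\mfs J$.
\end{proof}

\section{Star networks and $G$-tableaux}\label{s:tab}

Fix intervals $J_1,\dotsc,J_m\subseteq[n]$. The \emph{star network}
$G=G_{J_1}\circ\cdots\circ G_{J_m}$ of~\cite{CS} is the following directed
graph. For $p=0,\dotsc,m$ there is a \emph{level} of vertices
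$(p,1),\dotsc,(p,n)$, drawn from bottom to top. We call $(0,i)$ \emph{source}
$i$ and $(m,i)$ \emph{sink} $i$. Between levels $p-1$ and $p$ there is a
\emph{central vertex} $x_p$, and there are edges
\begin{equation*}
  (p-1,i)\to x_p\to(p,i)\quad\text{for $i\in J_p$},\qquad
  (p-1,i)\to(p,i)\quad\text{for $i\notin J_p$}.
\end{equation*}
(When $|J_p|=1$, the vertex $x_p$ merely subdivides an edge and may be omitted.)

A \emph{path family covering} $G$ is a sequence $\pi=(\pi_1,\dotsc,\pi_n)$ of
paths, with $\pi_i$ running from source $i$ to a sink, which together use each
edge exactly once. Each vertex $(p,i)$ then lies on exactly one path. To choose
such a family is to choose, at each $x_p$, a bijection between the entering and
the leaving edges. The family has \emph{type} $e$ if $\pi_i$ ends at sink $i$
for every $i$.

A \emph{meeting} of $\pi$ consists of an index $p$ and an unordered pair of
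paths which both pass through $x_p$. It is a \emph{crossing} if the two paths
have opposite vertical orders at levels $p-1$ and $p$, and a \emph{noncrossing}
otherwise. Let $\cross(\pi)$ be the number of crossings. Between these levels, a
path through $x_p$ moves within the interval $J_p$, while every other path stays
at a fixed height outside $J_p$. Hence \emph{two paths can change their vertical
order only by crossing at a central vertex}.

A \emph{$\pi$-tableau} $W$ of shape $\lambda^\top$ is a placement of
$\pi_1,\dotsc,\pi_n$, one to a cell, in the French Young diagram whose columns
have heights $\lambda_1,\dotsc,\lambda_r$. It is \emph{column-strict} if the
paths in each column are pairwise disjoint and their source indices increase
from bottom to top. A noncrossing is \emph{inverted} in $W$ if its upper path
lies in a column strictly to the left of the column of its lower path. Let
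$\incross(W)$ be the number of inverted noncrossings.

Let $\mathcal T_\lambda(G)$ be the set of pairs $(\pi,W)$ in which $\pi$ is a
path family of type $e$ covering $G$ and $W$ is a column-strict $\pi$-tableau of
shape $\lambda^\top$. Given such a pair, we say that the paths in column $k$
have \emph{color} $k$, and we let $c^p_i$ be the color of the path through
$(p,i)$. This records each level as a word $c^p\in\Omega_\lambda$. Call a
sequence $(c^0,\dotsc,c^m)$ in $\Omega_\lambda$ a \emph{closed walk} if
\begin{equation}\label{eq:walk}
  c^0\sim_{J_1}c^1\sim_{J_2}\cdots\sim_{J_m}c^m=c^0.
\end{equation}

\begin{lem}\label{l:bij}
The map $(\pi,W)\mapsto(c^0,\dotsc,c^m)$ is a bijection from
$\mathcal T_\lambda(G)$ to the set of closed walks.
\end{lem}
\begin{proof}
The words $c^{p-1}$ and $c^p$ agree outside $J_p$. Inside $J_p$, both list the
colors of the paths through $x_p$, which are distinct because $W$ is
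column-strict. Also $c^m=c^0$ because $\pi$ has type $e$. So (\ref{eq:walk})
holds.

Conversely, given a closed walk, assign the color $c^p_i$ to the vertex $(p,i)$.
The colors entering $x_p$ are distinct and are the same as those leaving it.
Hence exactly one covering family $\pi$ has all of its paths monochromatic. Its
paths of color $k$ never meet, so they keep their vertical order, and they
define an increasing bijection from $\{i \mid c^0_i=k\}$ to
$\{i \mid c^m_i=k\}$. These two sets are equal, so the bijection is the
identity. Thus $\pi$ has type $e$. Finally, exactly one column-strict tableau
has the paths of color $k$ in column $k$ for every $k$.
\end{proof}

\begin{lem}\label{l:stat}
If $(\pi,W)\in\mathcal T_\lambda(G)$ corresponds to $(c^0,\dotsc,c^m)$, then
\begin{equation*}
  \sum_{p=1}^m\inv_{J_p}(c^p)=\frac{\cross(\pi)}2+\incross(W).
\end{equation*}
\end{lem}
\begin{proof}
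The left side counts the meetings at which the path of smaller color leaves
above the other. The noncrossings with this property are precisely the inverted
ones. Now consider two paths which cross, and which therefore have different
colors. Since $\pi$ has type $e$, they end in the order in which they began. So
they cross an even number of times, and they take turns leaving on top. Exactly
half of their crossings are counted.
\end{proof}

\section{Evaluation of induced sign characters}\label{s:eval}

\begin{thm}[{Clearwater--Skandera \cite[Thm.\,6.5]{CS}}]\label{t:main}
Let $J_1,\dotsc,J_m$ be subintervals of $[n]$, and let
$G=G_{J_1}\circ\cdots\circ G_{J_m}$. For every partition $\lambda$ of $n$,
\begin{equation}\label{eq:main}
  \epsilon_q^\lambda\big(\wtc{s_{J_1}}\cdots\wtc{s_{J_m}}\big)
  =\sum_\pi q^{\cross(\pi)/2}\sum_Wq^{\incross(W)},
\end{equation}
where $\pi$ runs over the path families of type $e$ covering $G$, and $W$ runs
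over the column-strict $\pi$-tableaux of shape $\lambda^\top$.
\end{thm}
\begin{proof}
By Proposition~\ref{p:action}, the $(c,d)$ entry of the matrix of
$\wtc{s_{J_p}}$ on $N_\lambda$ is $q^{\inv_{J_p}(d)}$ if $c\sim_{J_p}d$, and is
$0$ otherwise. The trace of the product of these matrices is therefore
\begin{equation}\label{eq:trace}
  \sum_{(c^0,\dotsc,c^m)}q^{\inv_{J_1}(c^1)+\cdots+\inv_{J_m}(c^m)},
\end{equation}
summed over closed walks. By Lemmas~\ref{l:bij} and~\ref{l:stat}, this is the
right side of (\ref{eq:main}), term by term.
\end{proof}

For comparison, we redo the example of~\cite[\S 6]{CS}, in which $\lambda=211$
and $G=G_{[1,2]}\circ G_{[2,4]}\circ G_{[1,2]}$. In a closed walk, the words
$c^1$ and $c^2$ agree in positions $1$, $3$, $4$, so they are the same word $d$.
We need $d_1\ne d_2$ and $d_2,d_3,d_4$ distinct, which leaves
$d=1213,1231,1312,1321$. For these words $\inv_{[1,2]}(d)=0$, and
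$\inv_{[2,4]}(d)=1,2,2,3$, respectively. The word $c^0=c^3$ is either $d$ or
$s_1d$, and it contributes a factor of $1$ or $q$. Thus (\ref{eq:trace}) is
\begin{equation*}
  (1+q)(q+2q^2+q^3)=q+3q^2+3q^3+q^4,
\end{equation*}
in agreement with~\cite{CS}. The closed walk $(2113,1213,1213,2113)$, for
instance, has weight $q^2$. It gives the coloring and tableau
\begin{equation*}
\begin{tikzpicture}[xscale=1.1,yscale=.75,baseline=50pt]
  \draw[very thick] (0,2) -- (2,1) -- (4,1) -- (6,2);
  \draw[very thick] (0,3) -- (6,3);
  \draw[dashed,thick] (0,1) -- (2,2) -- (3,3) -- (4,2) -- (6,1);
  \draw[dotted,thick] (0,4) -- (2,4) -- (3,3) -- (4,4) -- (6,4);
  \foreach \x/\y/\k in {0/1/2,0/2/1,0/3/1,0/4/3,2/1/1,2/2/2,2/3/1,2/4/3,
                        4/1/1,4/2/2,4/3/1,4/4/3,6/1/2,6/2/1,6/3/1,6/4/3}
    \node[circle,draw,fill=white,inner sep=1.5pt] at (\x,\y) {\scriptsize $\k$};
  \foreach \y in {1,2,3,4} \node at (-.6,\y) {$\pi_{\y}$};
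\end{tikzpicture}
\qquad\quad
W=\begin{array}{|c|c|c|}
  \cline{1-1}
  \pi_3 & \multicolumn{2}{c}{}\\ \hline
  \pi_2 & \pi_1 & \pi_4\\ \hline
\end{array}\;.
\end{equation*}
Here $\pi_1$ and $\pi_2$ cross twice, and the only inverted noncrossing is that
of $\pi_1$ and $\pi_3$ at $x_2$, so $\cross(\pi)/2+\incross(W)=2$.

By linearity we also recover \cite[Cor.\,6.6]{CS}, which evaluates
$\epsilon_q^\lambda$ at those Kazhdan--Lusztig basis elements $\wtc w$ that are
proportional to a product (\ref{eq:prod}). For elements with no such
factorization, see~\cite{PSSW}.

\begin{cor}
If $g(q)\wtc w=\wtc{s_{J_1}}\cdots\wtc{s_{J_m}}$ for a polynomial $g(q)$, then
$g(q)\,\epsilon_q^\lambda(\wtc w)$ equals both the right side of
\textup{(\ref{eq:main})} and the sum \textup{(\ref{eq:trace})}.
\end{cor}

The proof of Theorem~\ref{t:main} works because $N_\lambda$ has a basis in which
the matrix of every $\wtc{s_J}$ is explicit and free of signs. It does not
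settle the following problem of Clearwater and Skandera~\cite[Prob.\,6.7]{CS}.
For hook shapes, see the tableau formula of Oh and Yoon~\cite[\S 4]{OY}.

\begin{prob}
Give a subtraction-free combinatorial formula for the value of each irreducible
character of $\hnq$ at each product \textup{(\ref{eq:prod})}.
\end{prob}

\end{document}
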